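# Quartic and cubic laws for soft excitations in ramped disordered crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that disordered crystals, made by gradually ramping up a mismatch between their constituents, host quasilocalized excitations with a $\sim\omega^4$ density of states. The standard explanation of this law assumes a global energy minimum, whereas a ramped crystal is metastable. Here we derive the spectrum of a ramped three-dimensional crystal with acoustic phonons, long-range order and interacting impurities. The nonphononic spectrum is $A_{\rm g}\omega^4+A_3\omega^3$. We obtain $A_{\rm g}$ in closed form; it is of the order of the impurity concentration $x$. The coefficient $A_3$ is strictly positive and of order $x^2$. The quartic law therefore holds above a frequency proportional to $x$ and fails below it. We prove that this two-term law governs the normal modes below the first phonon of large samples. We also prove that the cubic term is the leading correction to Debye's law in the infinite crystal, where phonons and excitations hybridize. Finally, we show that a single instability along the ramp excludes an asymptotically quartic, ramp-averaged spectrum in a finite particle system.

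## I. Introduction

Structural glasses host soft quasilocalized excitations (QLEs), whose vibrational density of states (VDoS) grows as $\omega^4$ at low frequencies [1]. Lerner and Bouchbinder [2] reported the same law in computer disordered crystals. Building on [3], they started from a perfect lattice and slowly increased a mismatch $\delta$ between two species, relaxing the energy along the way. Quartic spectra were later reported in crystalline high-entropy alloys [4]. In both cases the evidence is numerical.

The standard argument for the exponent considers a localized coordinate at the global minimum of a smooth random potential [5,6]. The quartic law also emerges in models of interacting oscillators [7], including mean-field ones [8,9]. On the other hand, local minima are expected to yield $\omega^3$ [6], and so are fold instabilities under loading [10]. A mesoscopic theory of driven glasses relates the exponent to the statistics of such instabilities [11]. A ramped crystal has no means of finding its ground state. Why, then, should it follow the quartic law, and down to what frequency?

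In this work we answer both questions for a crystal in which the ramp can be analyzed at finite impurity concentration and arbitrary size. The ramp keeps an isolated impurity in its ground state, which produces the quartic law. Any two interacting impurities, however, can drive each other into an instability, which produces a cubic tail. The local mechanisms behind the two exponents are those of [5,6,10]. What we add is a derivation of how the preparation history selects between them, of the two prefactors, and of their appearance in the exact normal-mode spectrum. The main text presents the results, and the Appendices complete the proofs.

## II. Disordered crystal model and the ramp protocol

We consider a periodic cubic lattice of $N=L^3$ unit masses with displacements $u_i\in\mathbb R^3$. Let $\nabla^\pm$ denote forward and backward lattice differences. The dilatation of cell $i$ is $d_i=({\rm div}\,u)_i+\varepsilon$, where ${\rm div}=\nabla^+\cdot$ and $\varepsilon$ is a homogeneous dilatation of the box.

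Each site $b$ independently hosts an impurity with probability $x$. An impurity senses the local swelling

$$s_b=(Wd)_b=\sum_i w_{i-b}\,d_i .$$

The stencil $w\ge0$ has finite support, covers at least two cells, and obeys $\sum_iw_i^2=1$. An example is an impurity at a vertex, with $w=8^{-1/2}$ on the eight adjacent cells. The energy is

$$U=\frac\mu2\|\nabla^-\!\times u\|^2+\frac12\|d\|^2-\delta\sum_{\text{impurities }b}\big(a_b\ln\cosh s_b+h_bs_b\big).\tag{1}$$

The first two terms describe an isotropic host with shear modulus $\mu$ and unit longitudinal modulus. The energy is invariant under translations, so the crystal has three acoustic branches. During preparation $\varepsilon$ is relaxed together with $u$. Its stiffness in Eq. (1) is that of a sample embedded in an unloaded infinite host [12]. Normal modes are computed at fixed $\varepsilon$.

The softening $a_b\ge0$ and the misfit $h_b$ are drawn, independently for each impurity, from a continuous density $\rho(a,h)$ of bounded support. We require $\rho>0$ for $0<a<a_+$ and $|h|<h_+$, with some $a_+>1$ and $h_+>0$. Constants denoted $c,C$, or implied by $\lesssim$, depend only on $\mu$, $w$ and $\rho$ unless stated otherwise.

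Centers of dilatation do not interact at a distance in an isotropic medium [13], and this makes the model tractable. Every minimum is curl-free, and the $d_i$ are independent coordinates. Two impurities therefore interact only if their stencils overlap. Let $z$ be the number of sites whose stencil overlaps a given one ($z=26$ in the example). The energy splits into a sum over connected clusters $\mathcal C$ of impurities. The Hessian with respect to $d$ is

$$\mathcal K=1-W^TDW,\qquad D_b=\delta a_b\,{\rm sech}^2s_b ,\tag{2}$$

with $D$ diagonal and zero away from impurities. It has one block $\mathcal K_{\mathcal C}$ on the cells of each cluster. We denote the lowest eigenvalue of this block by $\kappa_{\mathcal C}$.

The crystal is prepared by increasing $\delta$ quasistatically from zero. Each cluster follows its minimum for as long as its Hessian is positive. When stability is lost, the cluster moves to another local minimum, for instance by steepest descent in $d$. Our results hold for any such rule, provided it is measurable, rate independent, translation invariant and applied cluster by cluster. The state at mismatch $\delta$ is then a function of the products $\delta a_b$ and $\delta h_b$. We state the results at $\delta=1$; other values follow by rescaling $\rho$.

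Throughout, $x_0>0$ is a sufficiently small constant. For $x\le x_0$ we show in Appendix C that

$$\mathbb E|u_i|^2\le Cx\quad\text{for all }N.\tag{3}$$

The mean Bragg amplitude at a reciprocal vector $q$ is thus at least $1-Cx|q|^2/2$, and the crystal has long-range order.

## III. Nonphononic VDoS

Let $G=(-\Delta)^{-1}$ be the Green function of the infinite lattice. A dilatation $v$ confined to the cells of a cluster corresponds to the displacement field ${\rm div}^TGv$, whose squared norm is $\langle v,Gv\rangle$. We define the QLEs of the cluster by the Rayleigh–Ritz problem

$$\mathcal K_{\mathcal C}\,v=\omega^2\,G\,v\qquad\text{on the cells of }\mathcal C .\tag{4}$$

The softest QLE of a nearly unstable cluster has a nonzero net dilatation, so its displacement field decays as $r^{-2}$, as observed in [2]. Let $\mathcal N_{\rm g}(\omega)$ be the mean number per site of QLEs with frequency below $\omega$. Section IV shows that this count is the one that enters the true spectrum.

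**Result 1.** As $\omega\to0$, uniformly in $0<x\le x_0$,

$$\mathcal N_{\rm g}(\omega)=\big(1+o(1)\big)\Big[\frac{A_{\rm g}}5\,\omega^5+\frac{A_3}4\,\omega^4\Big],\tag{5}$$

where

$$A_{\rm g}=2\sqrt6\;x(1-x)^z\rho(1,0)\,\langle w,Gw\rangle^{5/2},\qquad cx^2\le A_3\le Cx^2 .\tag{6}$$

In the usual differential notation, Eq. (5) reads $\mathcal D(\omega)\simeq A_{\rm g}\omega^4+A_3\omega^3$. The two terms cross at $\omega_\times=A_3/A_{\rm g}$, which lies between two constant multiples of $x$. The quartic law holds for $x\ll\omega\ll1$.

The first term comes from isolated impurities, whose concentration is $x(1-x)^z$. Their equilibrium condition is

$$s-\delta a\tanh s=\delta h .$$

The left side is odd in $s$ and convex for $s>0$. Hence, for $h\ne0$, there is exactly one solution with the sign of $h$. It is stable and continuous in $\delta$, and it is the global minimum. The ramp follows this solution and never becomes unstable.

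At $\delta=1$, we use the stiffness $\kappa=1-a\,{\rm sech}^2s$ and the position $s$ as coordinates:

$$a=(1-\kappa)\cosh^2\!s,\qquad h=s-(1-\kappa)\sinh s\cosh s,\qquad da\,dh=\kappa\cosh^2\!s\;d\kappa\,ds .$$

The selection rule $hs>0$ becomes $s^2<\frac32\kappa\,[1+O(\kappa)]$. Integrating over $s$ and then over $\kappa$ gives

$${\rm Prob}(\kappa\le t)=\tfrac25\sqrt6\,\rho(1,0)\,t^{5/2}\big(1+o(1)\big),\qquad t\to0.\tag{7}$$

For small $\kappa$, Eq. (4) has a single soft solution, with $\omega^2\simeq\kappa/\langle w,Gw\rangle$. This yields $A_{\rm g}$.

The second term comes from clusters of two or more impurities. The force exerted by a neighbor is nonlinear in $\delta$. It can therefore reverse the bias on an impurity after that impurity has become bistable. Appendix B shows that this leads to an instability with positive probability, however weak the overlap. Appendix A bounds the contribution of all clusters, whatever their history, and expresses $A_3$ as an integral over their instability surfaces.

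## IV. Normal modes of finite and infinite crystals

Let $n(\omega)$ be the number of exact normal modes of the whole crystal with frequency in $(0,\omega)$. Simulations extract $A_{\rm g}$ from the modes lying below the first phonon [1,2]. In that regime we obtain the following.

**Result 2.** Let $N\to\infty$ with $N^{-1/2}\ll\omega\ll N^{-1/3}$. Then, uniformly in $0<x\le x_0$,

$$\mathbb E\,n(\omega)=\big(1+o(1)\big)\,N\Big[\frac{A_{\rm g}}5\,\omega^5+\frac{A_3}4\,\omega^4\Big].\tag{8}$$

Moreover, for every fixed $0<x<1$ there is a $c_x>0$ such that $\mathbb E\,n(\omega)\ge c_xN\omega^4$ in the same limit.

The lower end of the window arises because fixing the box volume adds a stiffness of order $1/N$ to a dilatational QLE. The last statement shows that a purely quartic VDoS is excluded at every concentration, including $x=1/2$.

Interactions are the sole cause of this failure. If the stencil is shrunk to a single cell, then $z=0$ and all impurities are isolated. The same proof then gives Eq. (8) with $A_3=0$ at every concentration.

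In the infinite crystal there is no phonon-free window. Non-Debye spectra of disordered solids have been modeled there by two $\omega^4$ terms, one due to phonon dispersion and one due to QLEs [14]. In the ramped crystal a larger term is present.

**Result 3.** Fix $0<x\le x_0$, and let $N\to\infty$ first and $\omega\to0$ second. Both the upper and the lower limit of $\mathbb E\,n(\omega)/N$ equal

$$\frac{2\mu^{-3/2}+\bar m^{3/2}}{6\pi^2}\,\omega^3+\frac{A_3}4\,\omega^4+o(\omega^4).\tag{9}$$

Here $\bar m=\mathbb E\sum_j(\mathcal K^{-1})_{0j}$ is the macroscopic longitudinal compliance.

The first term is Debye's law. Hybridization with phonons leaves the coefficient of the second term unchanged. The leading non-Debye term in the VDoS is therefore $A_3\omega^3$.

## V. Instabilities in general particle models

The lower bound on the cubic term rests on an inequality that does not require solvability.

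**Result 4.** Let $F(q,\delta)$ be a function of finitely many variables with locally Lipschitz second derivatives. Let $q(\delta)$, for $\delta<\delta_{\rm f}$, be a branch of minima with positive Hessian that stays in a compact set and cannot be continued as such through $\delta_{\rm f}$. Then the lowest Hessian eigenvalue obeys

$$\kappa(\delta)^2\le C_F\,(\delta_{\rm f}-\delta).\tag{10}$$

A mode with frequency below $\omega$ is therefore present during a $\delta$-interval of length at least $\omega^4/C_F$.

The smoothed Lennard-Jones energy of [2] has the required regularity away from particle collisions. At finite $N$ its ensemble consists of finitely many compositions. Suppose that one of them becomes unstable, at finite volume, within some interval of $\delta$. The cumulative VDoS averaged over that interval is then at least a constant times $\omega^4$, so it cannot be $O(\omega^5)$. This statement concerns a continuous ramp and the Hessian of the function being minimized, with translations removed. Under a barostat, that Hessian includes the box volume.

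## VI. Discussion and outlook

We derived the quartic law for a disordered crystal with long-range order, prepared by a ramp rather than placed in its ground state. The law holds because the ramp does not reverse the bias on an isolated impurity. It is an intermediate asymptotic law, since interactions restore metastability at second order in the concentration.

The dependence of the prefactor on mismatch and concentration was raised as an open problem in [2]. In the present model, for $\delta a_+>1$, it is

$$A_{\rm g}(\delta,x)=2\sqrt6\,x(1-x)^z\langle w,Gw\rangle^{5/2}\,\delta^{-2}\rho(1/\delta,0).$$

Every sample has the same shear modulus $\mu$. Thus $A_{\rm g}>0$ even though the shear-modulus fluctuations $\chi$ vanish. This is an extreme form of the finding in [2] that disordered crystals are rich in QLEs for their value of $\chi$.

The modes in the cubic tail have a vanishing quadratic energy coefficient $b_2$ and a finite cubic coefficient $b_3$. They therefore violate the stability bound $b_3^2\le3b_2b_4$. A small violating fraction was seen in [2] at the largest mismatch studied, and it may be the precursor of this tail. One could test this by including the volume in the Hessian and looking for a low-frequency plateau of $\mathbb E\,n(\omega)/\omega^4$.

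Results 1–3 are proved for the model of Eq. (1), with continuous disorder, and concern cumulative mode counts. We have not established Eq. (5) for the binary Lennard-Jones crystal, to which only Result 4 applies. Elastic anisotropy or a coupling to shear would introduce $r^{-3}$ interactions between clusters. The resulting avalanches may raise the exponent of the tail above 3 in an infinite system [11]. Deciding this question requires going beyond the cluster decomposition.

## Appendix A: Cluster statistics

Throughout the Appendices, $\lambda=\omega^2$ and $\nu(\lambda)=\mathcal N_{\rm g}(\sqrt\lambda)$. The number of impurities in a cluster is $n$, and $\nu_{\mathcal C}(\lambda)$ is its number of QLEs with $\omega^2\le\lambda$.

**A bound for any history.** Equilibria of a cluster have the form $d=W^T\sigma$, with $\sigma_b=a_b\tanh s_b+h_b$ and $s=J\sigma$, where $J=WW^T$. We parametrize them by $(a,\sigma)$, in the manner of the Kac–Rice formula [15]. The map to the parameters $(a,h)$ has Jacobian $\det(1-DJ)=\det\mathcal K_{\mathcal C}$. By Sard's theorem all equilibria are almost surely nondegenerate. The law of the occupied minimum is therefore

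$$I(a,\sigma)\,\prod_b\rho(a_b,h_b)\;\det\mathcal K_{\mathcal C}\;da\,d\sigma,\tag{A1}$$

where $I\in\{0,1\}$ indicates that the ramp ends at that equilibrium. The variables $a$ and $\sigma$ lie in a box of volume $C^n$.

All eigenvalues of $\mathcal K_{\mathcal C}$ lie in $(0,1]$, so $\det\mathcal K_{\mathcal C}\le\kappa_{\mathcal C}$. At fixed $\sigma$, the quantity $1-\kappa_{\mathcal C}=\|W^TDW\|$ is homogeneous of degree one in $a$. Rescaling $a$ by $1-t$ shows that the set $0<\kappa_{\mathcal C}\le t$ fills at most a fraction $1-(1-t)^n\le nt$ of the box. Using only $I\le1$, we obtain

$${\rm Prob}(\kappa_{\mathcal C}\le t)\le C^nt^2 .$$

There are at most $(ez)^n$ connected sets of size $n$ containing the origin. Each is a cluster with probability at most $x^n$. Using Eq. (7) for $n=1$, we find for $x\le x_0$, $t\le1$ and any fixed $p$,

$$\sum_{\mathcal C\ni0}x^nn^p\,{\rm Prob}(\kappa_{\mathcal C}\le t)\le C_p\,\Pi(t),\qquad\Pi(t)=xt^{5/2}+x^2t^2 .\tag{A2}$$

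On the cells of a cluster, $1/12\le G\le Cn$ as quadratic forms. Hence $\nu_{\mathcal C}(\lambda)$ is at most $Cn$, and it vanishes unless $\kappa_{\mathcal C}\le Cn\lambda$. It follows that

$$\mathbb E\,\nu_{\mathcal C}(\lambda)\le C^n\lambda^2 .\tag{A3}$$

**The limit $\lambda\to0$.** Fix a cluster with $n\ge2$. Let $\mathcal F$ be the surface $\kappa_{\mathcal C}=0$ in $(a,\sigma)$ space, with all $a_b>0$. The matrix $W^TDW$ is nonnegative and irreducible on the cells of the cluster. By the Perron–Frobenius theorem, the lowest eigenvalue of $\mathcal K_{\mathcal C}$ is simple and has a positive unit eigenvector $v$. Near $\mathcal F$ there is therefore one soft QLE, with $\omega^2\simeq\kappa_{\mathcal C}/\langle v,Gv\rangle$.

Continuing the ramp defines a flow on $(a,\sigma)$ space. With a dot denoting $d/d\ln\delta$, it obeys $\dot a=a$, $\dot\sigma=(1-DJ)^{-1}\sigma$ and $\dot d=\mathcal K_{\mathcal C}^{-1}d$. Multiplied by $\kappa_{\mathcal C}$, this vector field is smooth across $\mathcal F$. First-order perturbation theory gives, on $\mathcal F$,

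$$\kappa_{\mathcal C}\dot\kappa_{\mathcal C}=2\langle v,d\rangle\sum_bD_b\tanh(s_b)\,(Wv)_b^3 .\tag{A4}$$

At fixed $D$, the vector $v$ is fixed. The right side is then analytic in $\sigma$, and it is positive when all $\sigma_b>0$. It is thus nonzero at almost every point of $\mathcal F$. We call such points regular.

Near a regular point the flow is transverse to $\mathcal F$. We can use the flow line and $\kappa_{\mathcal C}$ as coordinates there. A minimum that is occupied stays occupied while it is stable, so $I$ is monotone along each flow line. It therefore has a limit $I_0$ at $\mathcal F$.

Now insert into Eq. (A1) a continuous cutoff $0\le\zeta\le1$, supported in a compact set that meets $\kappa_{\mathcal C}=0$ only at regular points. For this part, dominated convergence gives the limit of $\lambda^{-2}\mathbb E\nu_{\mathcal C}$. For the part weighted by $1-\zeta$, we apply the rescaling estimate above along each ray in $a$. It bounds the upper limit by a constant times the integral of $1-\zeta$ over the relevant bounded part of $\mathcal F$, which can be made arbitrarily small. Hence

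$$\lim_{\lambda\to0}\frac{\mathbb E\,\nu_{\mathcal C}(\lambda)}{\lambda^2}=B_{\mathcal C}=\frac12\int_{\mathcal F}I_0\prod_b\rho(a_b,h_b)\;{\det}'\mathcal K_{\mathcal C}\;\langle v,Gv\rangle^2\,\frac{dS}{|\nabla\kappa_{\mathcal C}|},$$

where ${\det}'$ omits the zero eigenvalue. We set

$$A_3=4\sum_{\mathcal C\ni0,\ n\ge2}\frac1n\,{\rm Prob}(\mathcal C\text{ is a cluster})\,B_{\mathcal C}.\tag{A5}$$

By Eq. (A3), the sum over clusters divided by $x^2\lambda^2$ converges uniformly in $\lambda$ and in $x\le x_0$. This proves Eq. (5) and the bound $A_3\le Cx^2$. The lower bound follows from Appendix B, which shows that $B_{\mathcal C}>0$ for a pair.

## Appendix B: Instabilities

**Proof of Result 4.** Differentiating $\nabla_qF=0$ along the branch gives $|dq/d\delta|\le C_F/\kappa$. The Hessian is Lipschitz and $\kappa$ is bounded above. After enlarging $C_F$, we get $|d\kappa^2/d\delta|\le C_F$ almost everywhere.

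Thus $\kappa$ has a limit at $\delta_{\rm f}$. If this limit were positive, $q$ would converge and the implicit function theorem would continue the branch. The limit is therefore zero, and Eq. (10) follows.

**Any interacting pair can become unstable.** Let the overlap be $j=J_{12}\in(0,1)$. Fix $h_2\in(-h_+,0)$ and $a_1\in(1,\min\{2,a_+\})$, and take $a_2>0$ small. Writing $s=s_1$, the equilibrium conditions are

$$\sigma_b=\delta(a_b\tanh s_b+h_b),\qquad s=\sigma_1+j\sigma_2,\qquad s_2=js+(1-j^2)\sigma_2 .$$

At fixed $s$, the energy is strictly convex in the remaining variables. Eliminating them gives

$$\sigma_2/\delta=h_2+a_2\tanh\!\big[js+(1-j^2)\delta h_2\big]+O(a_2^2),$$

where the expansion also holds for derivatives in $s$ and $\delta$. Equilibrium then reduces to

$$h_1=H(s,\delta)\equiv s/\delta-j\sigma_2/\delta-a_1\tanh s ,$$

and stability reduces to $\partial_sH>0$.

We have $\partial_\delta\partial_sH=-\delta^{-2}+O(a_2)<0$. As $\delta$ grows, $\partial_sH$ first vanishes at a single point $(s_{\rm c},\delta_{\rm c})$. There $\delta_{\rm c}=1/a_1+O(a_2)$ and $\partial_s^3H>0$. Put $y=(1-j^2)\delta_{\rm c}h_2<0$. The condition $\partial_s^2H=0$ gives

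$$s_{\rm c}=-\delta_{\rm c}\,j^3a_2\,{\rm sech}^2y\,\tanh y+O(a_2^2).$$

Consequently,

$$\gamma\equiv\partial_\delta H(s_{\rm c},\delta_{\rm c})=-\frac{ja_2}{\delta_{\rm c}}\,{\rm sech}^2y\,\big(y-j^2\tanh y\big)+O(a_2^2)>0 .$$

Let $H_{\rm c}=H(s_{\rm c},\delta_{\rm c})=-jh_2+O(a_2)$. For small $\tau>0$, choose $h_1$ with

$$H_{\rm c}<h_1<H_{\rm c}+\gamma\tau/2 .$$

The branch is stable up to $\delta_{\rm c}$, where it lies at $s>s_{\rm c}$. It cannot later reach $s_{\rm c}$ while remaining stable, because $\partial_sH(s_{\rm c},\delta)<0$ for $\delta>\delta_{\rm c}$. However, for all $r=s-s_{\rm c}\ge0$,

$$H(s,\delta_{\rm c}+\tau)\ge H_{\rm c}+\gamma\tau-C\tau^2-C\tau r+c\min(r,r^3)\ge H_{\rm c}+\gamma\tau-C'\tau^{3/2}>h_1 .$$

No equilibrium is left on that side of $s_{\rm c}$. The branch must lose stability at some $\delta_{\rm f}\in(\delta_{\rm c},\delta_{\rm c}+\tau]\subset(\frac12,1)$.

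This occurs for a set of $\theta=(a_1,h_1,a_2,h_2)$ of positive volume, and hence along a set of rays $\delta\theta$ of positive solid angle. We keep a compact subset of positive volume, so that $\rho$ is bounded below near the points $\delta_{\rm f}\theta$. By Eq. (10), each of these rays contains a segment of length at least $ct^2$ on which the occupied minimum has $\kappa\le t$. Integration in polar coordinates gives ${\rm Prob}(\kappa_{\mathcal C}\le t)\ge ct^2$. Since $G\ge1/12$, it follows that $B_{\mathcal C}>0$.

## Appendix C: From clusters to normal modes

Let $n_+(t,X)$ count the eigenvalues of $X$ above $t$, and let ${\rm ind}\,X$ count its negative eigenvalues. We use Weyl's inequality

$$n_+(t+t',X+X')\le n_+(t,X)+n_+(t',X').$$

We also use $n_+(t,X)\le\|X\|_{\rm HS}^2/t^2$ and, for $X\ge0$, $n_+(t,X)\le{\rm tr}X/t$. The number $\eta>0$ is small and fixed, and is sent to zero last.

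Let $e(k)=2\sum_\alpha(1-\cos k_\alpha)$. The transverse modes have $\omega^2=\mu e(k)$, with two modes for each $k\ne0$. The longitudinal Hessian ${\rm div}^T\mathcal K\,{\rm div}$ has the same nonzero spectrum as $\mathcal K^{1/2}(-\Delta)\mathcal K^{1/2}$. With $m=\mathcal K^{-1}$, the number of longitudinal modes is thus

$$n_\parallel={\rm ind}(-\Delta-\lambda m)-1 .\tag{C1}$$

Let $\tilde m$ be $m$ with all blocks having $\kappa_{\mathcal C}<\lambda^2$ replaced by the identity. By Eq. (A2), this modification has mean rank $\lesssim N\Pi(\lambda^2)=o(N\Pi(\lambda))$. We may therefore use $\tilde m$ in Eq. (C1).

We set $k_0=\lambda^{1/3}$. Let $P$ project on $|k|\le k_0$, and let $Q=1-P$. Denote by $G_P$ and $G_Q$ the corresponding parts of the periodic Green function $G_L$, with $k=0$ omitted. Summation over $k$ gives

$$\|G_Q\|\lesssim k_0^{-2},\qquad\sum_jG_Q(0,j)^2\lesssim k_0^{-1},\qquad\frac1N\sum_{0<|k|\le k_0}\frac1{e(k)}\lesssim k_0 .$$

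The kernels of $G_Q$ and $G_L$ are bounded. They converge pointwise to $G$ as $L\to\infty$ and $\lambda\to0$.

### 1. Fluctuations and long-range order

The matrix $\tilde m-1$ is a sum over connected sets $\mathcal C$, each term being present only if $\mathcal C$ is a cluster. Between normalized plane waves, each term has a matrix element $\lesssim n/(N\kappa_{\mathcal C})$.

Two terms are independent unless their sets are within a bounded distance of each other. For two distinct sets that are this close, the covariance is bounded by

$$C\,x^{n+n'}nn'N^{-2}\,\mathbb E\kappa_{\mathcal C}^{-1}\,\mathbb E\kappa_{\mathcal C'}^{-1},$$

and there are $\lesssim nn'$ relative positions. Summing with Eq. (A2), we find that $V=\lambda(\tilde m-\mathbb E\tilde m)$ obeys

$$\mathbb E\,|\langle k|V|k'\rangle|^2\lesssim\lambda^2\ell/N,\qquad\ell=x+x^2\ln(1/\lambda).\tag{C2}$$

The logarithm comes from the second moment of $1/\kappa_{\mathcal C}$. The mean $\mathbb E\tilde m$ is bounded, symmetric and translation invariant. By Eq. (A2), its symbol as $L\to\infty$ is $\bar m+O(k^2+\lambda^2)$.

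The same variance estimate applies to the bounded field $d$. It gives $\mathbb E|\langle k|d\rangle|^2\lesssim x$ for $k\neq0$. Since $\|u\|^2=\langle d,G_Ld\rangle$ and $N^{-1}\sum_{k\ne0}e(k)^{-1}\le C$, Eq. (3) follows.

### 2. Short wavelengths

We claim that, for fixed $t>0$, as $L\to\infty$ and $\lambda\to0$,

$$\mathbb E\,n_+\big(t,\lambda\tilde m^{1/2}G_Q\tilde m^{1/2}\big)=N\nu(\lambda/t)+o\big(N\Pi(\lambda)\big).\tag{C3}$$

Write $\tilde m=m_<+m_>$, where $m_>$ consists of the blocks with $\kappa_{\mathcal C}<\lambda^{3/10}$. Then $\|\lambda G_Q^{1/2}m_<G_Q^{1/2}\|\lesssim\lambda^{1/30}\to0$. It therefore suffices to study $\lambda m_>^{1/2}G_Qm_>^{1/2}$.

Let $R$ be the part of this operator that connects distinct clusters. The block joining $\mathcal C$ and $\mathcal C'$ has squared Hilbert–Schmidt norm at most

$$\lambda^2(\kappa_{\mathcal C}\kappa_{\mathcal C'})^{-1}\sum_{i,j}G_Q(i,j)^2,$$

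with $i$ and $j$ running over their respective cells. Given their positions, distinct clusters are independent. Equation (A2) then gives

$$\mathbb E\|R\|_{\rm HS}^2\lesssim N\lambda^2k_0^{-1}\big(x\lambda^{9/20}+x^2\lambda^{3/10}\big)^2\lesssim N\big(x^2\lambda^{77/30}+x^4\lambda^{34/15}\big)=o(N\Pi).$$

Only $o(N\Pi)$ eigenvalues of $R$ exceed $\eta$ in modulus, on average.

It remains to count the eigenvalues of the diagonal blocks. On clusters with $n\le n_0$ we have $G_Q=(1+o(1))G$ as quadratic forms, so these blocks reproduce the count defined by Eq. (4). Larger clusters contribute at most $N\lambda^2\sum_{n>n_0}(Cx)^n$, which is negligible as $n_0\to\infty$. Finally, Eq. (5) shows that shifting $t$ by $O(\eta)$ changes the count by a relative amount $O(\eta)+o(1)$. This proves Eq. (C3).

### 3. Proof of Result 2

Here $\lambda L^2\to0$ and $\lambda N\to\infty$. There are no transverse modes in this range.

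*Upper bound.* Restricting the quadratic form in Eq. (C1) to vectors of zero mean lowers its index by at most one. Therefore

$$n_\parallel\le n_+\big(\eta,\lambda G_P^{1/2}\tilde mG_P^{1/2}\big)+n_+\big(1-\eta,\lambda\tilde m^{1/2}G_Q\tilde m^{1/2}\big),$$

up to the negligible rank removed above. In the first term, the mean of $\tilde m$ contributes an operator of norm $O(\lambda L^2)\to0$. By Eq. (C2), the fluctuating part has mean squared Hilbert–Schmidt norm $\lesssim N\lambda^2\ell k_0^2=o(N\Pi)$. The second term is given by Eq. (C3).

*Lower bound.* Consider a cluster with $n\le n_0$. Take the span of its QLEs with $\omega^2\le(1-3\eta)\lambda$. For $v$ in this span, let $\bar v$ be its mean over the box. The dilatation $v-\bar v$ is admissible at fixed volume. Since $0\le\mathcal K\le1$, its stiffness obeys

$$\langle v-\bar v,\mathcal K(v-\bar v)\rangle\le(1+\eta)\langle v,\mathcal Kv\rangle+(1+\eta^{-1})\,\frac{Cn_0}N\,\|v\|^2 .$$

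Its mass is $\langle v,G_Lv\rangle=(1+o(1))\langle v,Gv\rangle$. Because $\lambda N\to\infty$, the min–max principle gives

$$n(\omega)\ge\max_{\mathcal C:\,n\le n_0}\nu_{\mathcal C}\big((1-3\eta)\lambda\big).$$

Replacing the maximum by the sum changes the mean by $O((N\Pi)^2)$, since two distinct clusters must then be soft. This is $o(N\Pi)$, because $N\Pi\lesssim L^3\lambda^2\to0$. Letting $n_0\to\infty$ and $\eta\to0$ proves Eq. (8).

For arbitrary $0<x<1$, we keep only isolated pairs in this lower bound. Their concentration is at least $x^2(1-x)^{2z}$, and the argument uses nothing about the rest of the crystal except $0\le\mathcal K\le1$. Appendix B then gives $\mathbb E\,n(\omega)\ge c_xN\omega^4$.

For a single-cell stencil only $n=1$ occurs. The terms $x^2t^2$ in $\Pi$, $x^2\ln(1/\lambda)$ in $\ell$ and $x^2\lambda^{3/10}$ in the bound on $R$ are then absent. All remaining errors are $o(Nx\lambda^{5/2})$, with no restriction on $x$.

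### 4. Proof of Result 3

Now $x$ is fixed and $L\to\infty$ is taken first. Write $-\Delta-\lambda\tilde m=T-V$, where $T=-\Delta-\lambda\mathbb E\tilde m$ is diagonal in $k$. For $p$ and $q$ in the ranges of $P$ and $Q$,

$$2|\langle q,Vp\rangle|\le\eta\langle q,-\Delta q\rangle+\eta^{-1}\langle p,VG_QVp\rangle .$$

The operator $T-V$ therefore lies between the two block-diagonal operators

$$P\big(T-V\pm\eta^{-1}VG_QV\big)P\;\oplus\;Q\big((1\pm\eta)(-\Delta)-\lambda\tilde m\big)Q .$$

By Eqs. (C3) and (5), the second block has mean index $\frac14NA_3\lambda^2\,[1+O(\eta)+o(1)]$.

For the first block, introduce the weight $Y(k)=|T(k)|+\lambda^{7/4}$. We have

$$T(k)=k^2-\lambda\bar m+O(k^4+\lambda k^2+\lambda^3),$$

and hence

$$\frac1N\sum_{|k|\le k_0}\frac1{Y(k)}\lesssim k_0+\sqrt\lambda\,\ln(1/\lambda)\lesssim k_0 .$$

Equation (C2) then yields

$$\mathbb E\|Y^{-1/2}PVPY^{-1/2}\|_{\rm HS}^2\lesssim N\lambda^2\ell k_0^2,$$

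$$\mathbb E\,{\rm tr}\,Y^{-1/2}PVG_QVPY^{-1/2}\lesssim N\lambda^2\ell k_0 .$$

Both are $o(N\lambda^2)$. Apart from an operator of mean rank $o(N\lambda^2)$, the first block thus lies between $T-Y/2$ and $T+Y/2$. The indices of these two operators count the wavevectors with $T(k)<\lambda^{7/4}$ and $T(k)<-\lambda^{7/4}$, respectively. Both counts equal

$$N\Big[\frac{(\lambda\bar m)^{3/2}}{6\pi^2}+O(\lambda^{9/4})\Big].$$

The transverse modes add $N[2(\lambda/\mu)^{3/2}/6\pi^2+O(\lambda^{5/2})]$. Summing the three contributions and letting $\eta\to0$ gives Eq. (9).
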